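\documentclass[12pt,oneside]{amsart}
\usepackage{amsfonts,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cons}[Thm]{Construction}
\newtheorem{Que}[Thm]{Question}
\newtheorem{Exa}[Thm]{Example}
\newenvironment{Pf}[1]{\par\noindent{\sc Proof#1:}}{\qed\par\medskip}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathfrak H}
\newcommand{\SL}{\operatorname{SL}_2(\ZZ)}
\newcommand{\PSL}{\operatorname{PSL}_2(\mathbb R)}
\newcommand{\Ell}{\operatorname{Ell}}
\newcommand{\Triv}{\operatorname{Triv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mL}{\mathcal L}
\newcommand{\mN}{\mathcal N}
\newcommand{\hC}{\widehat C}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

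\title{Twisted Hecke operators, positivity and the genus zero property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background on generalized Moonshine}
Write $e(r)=e^{2\pi ir}$, $q=e(\tau)$ and
$J=j-744=q^{-1}+196884q+\cdots$. Generalized Moonshine began with the following
prediction. We give its last part in the customary form.

\begin{Conj}[Norton \cite{Norton}]\label{Norton-Conj}
There are modular functions $f(g,h;\tau)$, indexed by the commuting pairs in the
Monster, such that
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item for $\gamma=\mat abcd\in\SL$, the functions $f(g^ah^c,g^bh^d;\tau)$ and
$f(g,h;\gamma\tau)$ differ by a root of unity;
\item for $r\neq0$, the coefficient of $q^r$ in $f(g,-;\tau)$ is an honest
character of a central extension of the centralizer $C_g$;
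\item conjugate pairs have the same function;
\item each $f(g,h;\tau)$ is a constant or a Hauptmodul of a genus zero group.
\end{enumerate}
\end{Conj}

The first three conditions express general features of orbifold conformal field
theory, while the fourth is exceptional. Carnahan \cite{CarIV} proved (d) for the
twisted sectors of the Moonshine module, extending the method of Borcherds
\cite{Bor}. The no-ghost theorem turns the vertex algebra into Lie algebras,
their denominator identities give relations among Hecke operators, and these
relations imply the genus zero property \cite{CG,CarI}.

The relations in question involve Faber polynomials. For a series
$F(t)=t^{-1}+a_1t+a_2t^2+\cdots$, the polynomial $\Phi^F_n$ is characterized by
$\Phi_n^F(F(t))=t^{-n}+O(t)$, or equivalently by
\begin{equation}\label{Faber-Eqn}
  t\,\bigl(F(t)-X\bigr)=\exp\Bigl(-\sum_{n\geq1}\Phi_n^F(X)\frac{t^n}n\Bigr).
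\end{equation}
A McKay--Thompson series $f(1,h;\tau)=q^{-1}+O(q)$ is called replicable if, for
all $n$, its $n^{th}$ Faber polynomial evaluated on the series itself equals
$\sum f(1,h^a;\frac{a\tau+b}d)$, the sum running over $ad=n$ and $0\leq b<d$.

\subsection{Background on equivariant elliptic cohomology and statement of results}
Let $G$ be any finite group and $\alpha\in Z^3(G;U(1))$. Ganter \cite{Gan} reads
(a) and (c) as saying that $f$ is a section of the Freed--Quinn line bundle
$\mL^\alpha$ on the moduli stack of $G$-bundles over elliptic curves, that is,
an element of twisted equivariant elliptic cohomology $\Ell_G^\alpha$ of a
point. She reads (b) in terms of equivariant Tate $K$-theory. Her main theorem
says that three definitions of Hecke operators give the same formula:
\begin{enumerate}
\item the geometric one, by isogenies;
\item the combinatorial one, by power operations in Tate $K$-theory;
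\item the one from Moonshine, by Faber polynomials.
\end{enumerate}
Here (2) is available only for $\alpha=0$. Definition (3) is available only for
$g=1$, and only for series already known to be replicable. Ganter asks whether
replicability has a meaning in the twisted sectors at all.

We remove the restrictions on $\alpha$ and $g$, and we show that replicability
follows from positivity. To state this, regard a section of $\mL^\alpha$ as a
function $f(\xi;\tau)$ of a \emph{marked pair} $\xi=(g,h,\beta)$, where $\beta$
is a trivialization of $\alpha$ over the torus with monodromy $(g,h)$. Precise
definitions are in Section \ref{bundles-Sec}.

\begin{Thm}\label{A-Thm}
For every $G$ and $\alpha$, the twisted Tate $K$-theory of a point carries power
operations $P_n\colon K^{\alpha}_G\to K^{n\alpha}_{G\times\Sigma_n}$. The
combinatorial Hecke operators defined by them are given by the same formula as
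the geometric ones, namely
\begin{equation}\label{Hecke-Eqn}
  T_nf(g,h,\beta;\tau)=\frac1n\sum_{\substack{ad=n\\0\leq b<d}}
  f\Bigl(g^d,\,g^{-b}h^a,\,\mat d{-b}0a^*\beta;\ \frac{a\tau+b}d\Bigr).
\end{equation}
\end{Thm}

We call $f\in\Ell_G^\alpha$ \emph{effective} if it satisfies (b) for all $r$,
including $r=0$, with the central extensions determined by $\alpha$. We call $f$
\emph{replicable} if for every $\xi$ there is a series
$F_\xi=t^{-1}+a_1t+\cdots$ with complex coefficients such that
\begin{equation}\label{replicable-Eqn}
  T_nf(\xi;\tau)=\frac1n\,\Phi_n^{F_\xi}\bigl(f(\xi;\tau)\bigr)
  \qquad\text{for all }n\geq1.
\end{equation}
Thus $f$ is replicable when definition (3) agrees with the other two in every
sector. Our main result determines the effective classes for which this happens.

\begin{Thm}\label{B-Thm}
Let $G$ be a finite group, let $\alpha$ be any $3$-cocycle, and let
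$f\in\Ell^\alpha_G$ be effective and not constant. Then $f$ is replicable if and
only if $f(1,1;\tau)=J(\tau)$. If so, then for every $\xi=(g,h,\beta)$ the
following hold.
\begin{enumerate}
\item If $f(g,1;\tau)$ has a pole at $i\infty$, there are an integer $M\geq 1$
and a number $c\in U(1)$ with $f(\xi;\tau)=F_\xi(c^{-1}q^{1/M})$. So the
polynomials in \eqref{replicable-Eqn} are the Faber polynomials of $f(\xi;\tau)$
itself. For $g=1$ one has $M=1$, and \eqref{replicable-Eqn} is classical
replicability.
\item The function $f(\xi;\tau)$ is either constant or a Hauptmodul for a genus
zero group containing a principal congruence subgroup with finite index.
\end{enumerate}
\end{Thm}

In other words, once $f(1,1)=J$, Norton's conditions (a)--(c) in the sharpened
form above \emph{imply} condition (d), for every finite group. No vertex algebra,
Lie algebra or character table enters the proof. Its key step is a residue
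formula which exhibits $1$ as a sum of non-negative terms.

Section \ref{examples-Sec} shows that positivity at $r=0$, which (b) omits, cannot
be dropped. It also gives an effective class for $(\ZZ/2)^3$ with $f(1,1)=J$ that
does not come from the Monster. Like Ganter's theorem, our results concern the
one point space.

\subsection{Earlier work}
Persson and Volpato \cite{PV} computed the phases in the geometric twisted Hecke
operators, and Dove \cite{Dove} constructed twisted Tate K-theory. Our $P_n$ is
modelled on the untwisted operations of \cite{GanStringy}, which go back to
\cite{DMVV}. Huan and Young \cite{HY}, working with general $G$-spaces, leave the
compatibility of such operations with twists open.

Tuite \cite{TuitePerm} conjectured replication formulas for the anomaly-free
Fricke sectors of the Monster. The strongest result so far is Carnahan's
\cite{CarII,CarIV}. It gives replication in the Fricke sectors, and (d), when $f$
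comes from a holomorphic $C_2$-cofinite vertex operator algebra with character
$J$. By the recent preprint \cite{DJJR}, the only strongly rational such algebra
is the Moonshine module. The abstract genus zero criterion of \cite{CarI} takes
the Hecke relations as a hypothesis, and in \cite{CKU} positivity is used to
discard functions already known to be replicable. The new point here is that
positivity produces the Hecke relations.

Two ingredients are borrowed. Pairing with Eisenstein series of weight two is the
method behind the orbifold dimension formula of M\"oller and Scheithauer
\cite{MS} and the Weyl vector formulas of \cite{BorGr}. Lemma \ref{residue-Lem}
is a version of these. The resulting dichotomy, and the idea of obtaining
symmetries of $f$ from zeros of an infinite product, occur for the Monster's
McKay--Thompson series in the string theoretic work of Paquette, Persson and
Volpato \cite{PPV}, which builds on \cite{Tuite}.

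\section{Principal bundles and trivializations of the twist}\label{bundles-Sec}

\subsection{The line bundle $\mL^\alpha$}
Cochains have coefficients in $U(1)$ unless stated otherwise. For a homomorphism
$y\colon\Gamma\to G$ from a discrete group, let $\Triv(y)$ be the set of
$2$-cochains $\beta$ on $\Gamma$ with $\delta\beta=y^*\alpha$, modulo
coboundaries. This set is non-empty if $H^3(\Gamma)=0$, and when non-empty it is
a torsor under $H^2(\Gamma)$. Trivializations pull back along homomorphisms
$\Gamma'\to\Gamma$. An element $s\in G$ gives a homotopy from $By$ to
$B(s^{-1}ys)$, and hence a bijection $\Triv(y)\cong\Triv(s^{-1}ys)$. These
bijections define an action of $G$, which commutes with pull-backs and with the
action of $H^2(\Gamma)$.

For $\Gamma=\ZZ$ there is exactly one trivialization. For $\Gamma=\ZZ^2$, the
homomorphism is a commuting pair $(g,h)$, and the trivializations form a torsor
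under $H^2(\ZZ^2)=U(1)$. This torsor is the unit circle in the line of Freed and
Quinn \cite{FQ}, or in its dual, depending on orientation conventions. The choice
only replaces $\alpha$ by its inverse, and so affects none of our statements.

A \emph{marked pair} is a triple $\xi=(g,h,\beta)$ with $\beta\in\Triv(g,h)$. An
integer matrix $\varphi=\mat abcd$, viewed as an endomorphism of $\ZZ^2$, gives
\[
  \varphi^*\xi=(g^ah^c,g^bh^d,\varphi^*\beta),\qquad\text{and}\qquad
  \varphi^*(z\xi)=z^{\det\varphi}\varphi^*\xi\quad\text{for }z\in U(1).
\]

\begin{Lem}\label{level-Lem}
Let $N=|G|^2$. Then $\alpha$ can be trivialized along every homomorphism from
$(\ZZ/N)^2$ or $\ZZ/N$ to $G$, and $\gamma^*\xi=\xi$ for all $\xi$ and all
$\gamma\in\Gamma(N)$.
\end{Lem}
\begin{Pf}{}
Put $n=|G|$. A homomorphism $(\ZZ/N)^2\to G$ factors through $(\ZZ/n)^2$. By the
K\"unneth formula, $H^3((\ZZ/n)^2)=H^4((\ZZ/n)^2;\ZZ)$ is spanned by products of
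two integral classes of degree two. Each of these classes becomes divisible by
$n$ on $(\ZZ/N)^2$, so their product becomes divisible by $N$ and vanishes. The
cyclic case follows by restriction. Now every pair $(g,h)$ has a marking pulled
back from $(\ZZ/N)^2$. This marking is fixed by $\Gamma(N)$, and hence so are its
multiples.
\end{Pf}

\begin{Def}
For $\ell\in\ZZ$, let $\Ell_G^{\ell\alpha}$ be the space of functions
$f(\xi;\tau)$ that are holomorphic in $\tau\in\HH$, meromorphic at $i\infty$,
invariant under conjugation of $\xi$, and satisfy
\[
  f(z\xi;\tau)=z^\ell f(\xi;\tau),\qquad
  f(\gamma^*\xi;\tau)=f(\xi;\gamma\tau)\qquad(z\in U(1),\ \gamma\in\SL).
\]
We call $f$ \emph{constant} if it does not depend on $\tau$.
\end{Def}
These are the sections of $(\mL^\alpha)^{\otimes\ell}$. By Lemma
\ref{level-Lem}, each $f(\xi;-)$ is a modular function for $\Gamma(N)$. Its
expansions at the cusps are the $q$-expansions of the $f(\gamma^*\xi;-)$.

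\subsection{The Hecke correspondence}
Isogenies of degree $n$ onto an elliptic curve correspond to subgroups
$\varphi(\ZZ^2)\subset\ZZ^2$ of index $n$, that is, to integer matrices $\varphi$
of determinant $n$ up to right multiplication by $\SL$. The map
$\beta\mapsto\varphi^*\beta$ identifies the $n^{th}$ power of the Freed--Quinn
line with the line of the covering torus. So the geometric Hecke operator of
\cite{Gan} is
\[
  T_nf(\xi;\tau)=\frac1n\sum_{\varphi}f(\varphi^*\xi;\varphi^{-1}\tau).
\]
Each summand depends only on the coset $\varphi\,\SL$. Left multiplication by
$\SL$ permutes the cosets, so $T_n$ maps $\Ell_G^{\ell\alpha}$ to
$\Ell_G^{n\ell\alpha}$. The representatives $\varphi=\mat d{-b}0a$ with $ad=n$
and $0\leq b<d$ give \eqref{Hecke-Eqn}.

\subsection{Central extensions of the centralizers}
Let $\hC_g$ be the set of marked pairs with first entry $g$. Suppose that
$y\colon\ZZ\times\Gamma\to G$ sends the generator of $\ZZ$ to $g$, and that
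$B\in\Triv(y)$. For $u\in\Gamma$, let $B(u)\in\hC_g$ be the pull-back of $(y,B)$
along the map $\ZZ^2\to\ZZ\times\Gamma$, $(i,j)\mapsto(i,u^j)$.

\begin{Lem}\label{group-Lem}
There is a unique group structure on $\hC_g$ for which all the maps
$u\mapsto B(u)$ are homomorphisms. It makes $\hC_g$ a central extension of $C_g$
by $U(1)$.
\end{Lem}
\begin{Pf}{}
Let $\Gamma$ be free on $u_1,\dots,u_k$. The classifying space of
$\ZZ\times\Gamma$ consists of $k$ tori glued along a circle. Hence its third
cohomology vanishes, and its second cohomology is
$\operatorname{Hom}(\Gamma,U(1))$. Therefore, given
$\xi_1,\dots,\xi_k\in\hC_g$, there is a unique $(y,B)$ with $B(u_j)=\xi_j$. With
$k=2$, we must put $\xi_1\xi_2=B(u_1u_2)$.

For an arbitrary $\Gamma$, pulling back to the free group on two letters shows
that $B(uu')=B(u)B(u')$. The case $k=3$ now gives associativity. The case $k=1$
gives inverses and a unit, the unit being pulled back from the unique
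trivialization on the factor $\ZZ$. Finally, changing $B$ by
$\chi\in\operatorname{Hom}(\Gamma,U(1))$ multiplies $B(u)$ by $\chi(u)$, so
$(z\xi_1)(z'\xi_2)=zz'(\xi_1\xi_2)$.
\end{Pf}

Let $\hat g\in\hC_g$ be the pull-back, along $(i,j)\mapsto i+j$, of the unique
trivialization of $\ZZ\to G$, $1\mapsto g$. For $m\geq1$ define
\[
  \iota_m\colon\hC_g\to\hC_{g^m},\qquad\iota_m(\xi)=\mat m001^*\xi.
\]

\begin{Lem}\label{iota-Lem}
The element $\hat g$ is central. The map $\iota_m$ is a homomorphism, which is
$z\mapsto z^m$ on $U(1)$ and satisfies $\iota_m(\hat g)^m=\widehat{g^m}$. For
$\xi\in\hC_g$,
\begin{equation}\label{key-Eqn}
  \mat d{-b}0a^*\xi=\iota_d(\hat g^{-b}\xi^a).
\end{equation}
\end{Lem}
\begin{Pf}{}
Pull $\xi$ back along $\ZZ\times\ZZ^2\to\ZZ^2$, $(i;j,k)\mapsto(i+j,k)$. By Lemma
\ref{group-Lem}, the map $(k,a)\mapsto\mat1k0a^*\xi$ is a homomorphism
$\ZZ^2\to\hC_g$. It sends $(1,0)$ to $\hat g$ and $(0,1)$ to $\xi$. So these two
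elements commute, and $\mat1k0a^*\xi=\hat g^k\xi^a$. Since
$\mat d{-b}0a=\mat1{-b}0a\mat d001$, this proves \eqref{key-Eqn}.

Pulling $B$ back along $m\times\mathrm{id}$ shows that $\iota_m$ is a
homomorphism. Both $\iota_m(\hat g^m)$ and $\widehat{g^m}$ are the pull-back of
the unique trivialization on $\ZZ$ along $(i,j)\mapsto mi+mj$.
\end{Pf}

\subsection{Twisted Tate $K$-theory}
An element of $K_G^{\ell\alpha}$ is a conjugation invariant family $V$ of finite
dimensional virtual representations $V^g_r$ of $\hC_g$, for $g\in G$ and
$r\in\mathbb Q$, with the following properties. The degrees $r$ that occur are
bounded below and have bounded denominators, each $z\in U(1)$ acts by $z^\ell$,
and $\hat g$ acts on $V^g_r$ by $e(r)$. Such a family is determined by its
character
\[
  f(\xi;\tau)=\sum_r\tr(\xi\,|\,V^g_r)\,q^r,\qquad\xi\in\hC_g,
\]
and we identify the two. By \eqref{key-Eqn}, the condition on $\hat g$ says that
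$f(\gamma^*\xi;\tau)=f(\xi;\tau+1)$ for $\gamma=\mat1101$.

\begin{Def}
An element of $\Ell_G^\alpha$ is \emph{effective} if its $q$-expansion is the
character of a family in $K^\alpha_G$ whose members are honest representations.
\end{Def}
We write $f(g,1;\tau)$ for the value of $f$ at the unit of $\hC_g$. It is the
graded dimension of the sector $V^g$.

\section{Hecke operators and power operations}

\subsection{Twisted power operations}
Give $G\times\Sigma_n$ the cocycle pulled back from $G$. Then
$\hC_{(g,\sigma)}=\hC_g\times C_\sigma$, and its distinguished central element is
$(\hat g,\sigma)$.

\begin{Cons}\label{P-Con}
Let $V\in K_G^\alpha$. We regard virtual representations as $\ZZ/2$-graded ones,
so that tensor products obey the sign rule and traces are supertraces. For
$g\in G$ and $d\geq1$, let $R_d$ be $V^{g^d}$, with $\hC_g$ acting through
$\iota_d$ and with $V^{g^d}_r$ placed in degree $r/d$. Define an operator on
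$R_d$ by
\[
  \omega_d=e(r/d)\,\iota_d(\hat g)^{-1}\qquad\text{on }V_r^{g^d}.
\]
By Lemma \ref{iota-Lem}, it commutes with $\hC_g$ and satisfies $\omega_d^d=1$.
If $\sigma\in\Sigma_n$ has $n_d$ cycles of length $d$, then
$C_\sigma=\prod_d(\ZZ/d)\wr\Sigma_{n_d}$, where the copies of $\ZZ/d$ are
generated by the cycles. Set
\[
  P_n(V)^{(g,\sigma)}=\bigotimes_dR_d^{\otimes n_d}.
\]
Here $\hC_g$ acts diagonally, each cycle acts by $\omega_d$ on its own factor,
and $\Sigma_{n_d}$ permutes the factors. An element $z\in U(1)$ acts by $z^n$,
and $(\hat g,\sigma)$ acts in degree $s$ by $e(s)$.
\end{Cons}

A commuting pair $(\sigma,\rho)$ makes $\{1,\dots,n\}$ a $\ZZ^2$-set. Each orbit
$O$ consists of $a$ cycles of $\sigma$ of some length $d$. They are permuted
cyclically by $\rho$, and $\rho^a=\sigma^b$ on $O$ for a unique $0\leq b<d$. The
stabilizer of a point of $O$ is spanned by the columns of
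$\varphi_O=\mat d{-b}0a$.

\begin{Prop}\label{P-Prop}
If $V$ has character $f$, then $P_n(V)$ has character
\[
  P_n(f)(\xi,\sigma,\rho;\tau)=\prod_Of(\varphi_O^*\xi;\varphi_O^{-1}\tau).
\]
In particular, $P_n(V)$ is conjugation invariant and independent of the choices
made, so it is an element of $K^{n\alpha}_{G\times\Sigma_n}$.
\end{Prop}
\begin{Pf}{}
The trace is a product over the orbits. An orbit $O$ corresponds to a factor
$R_d^{\otimes a}$. On it, $(\xi,\rho)$ acts by a cyclic permutation, composed
with $\xi$ in each place and with powers of $\omega_d$ whose exponents add up to
$b$ modulo $d$. The trace of a cyclic permutation composed with a tensor product
of operators is the trace of their product. So the contribution of $O$ is
\begin{equation}\label{orbit-Eqn}
  \tr\bigl(\xi^a\omega_d^b\,q^{a\deg}\,|\,R_d\bigr)
  =\sum_r\tr\bigl(\iota_d(\hat g^{-b}\xi^a)\,|\,V_r^{g^d}\bigr)\,e(rb/d)\,q^{ar/d}.
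\end{equation}
By \eqref{key-Eqn}, this is $f(\varphi_O^*\xi;\frac{a\tau+b}d)$.
\end{Pf}

\begin{Pf}{ of Theorem \ref{A-Thm}}
The combinatorial Hecke operator is $\frac1n\sum P_n(f)(\xi,\sigma,\rho;\tau)$,
summed over the conjugacy classes of transitive commuting pairs. These classes
correspond to the subgroups of index $n$ in $\ZZ^2$, hence to the triples
$(a,b,d)$. Proposition \ref{P-Prop} now gives \eqref{Hecke-Eqn}.
\end{Pf}

\subsection{Exterior powers and replicability}
Following \cite{Gan}, define the exterior powers $\lambda_n(f)$ by
\[
  \Lambda_{-t}(f)=\sum_{n\geq0}\lambda_n(f)(-t)^n
  =\exp\Bigl(-\sum_{n\geq1}T_nf\cdot t^n\Bigr).
\]
Then $\lambda_1(f)=f$. If $f\in\Ell_G^\alpha$, then
$\lambda_n(f)\in\Ell_G^{n\alpha}$. Comparing with \eqref{Faber-Eqn}, we obtain
the following.

\begin{Lem}\label{replicable-Lem}
An element $f\in\Ell_G^\alpha$ is replicable if and only if $\lambda_n(f)$ is
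constant for all $n\geq2$. In that case
\begin{equation}\label{denominator-Eqn}
  \Lambda_{-t}(f)(\xi;\tau)=t\,\bigl(F_\xi(t)-f(\xi;\tau)\bigr),\qquad
  F_\xi(t)=t^{-1}+\sum_{n\geq2}(-1)^n\lambda_n(f)(\xi)\,t^{n-1},
\end{equation}
and $F_{\gamma^*\xi}=F_\xi$ for all $\gamma\in\SL$.\qed
\end{Lem}

For $m\geq1$ and $s\in\mathbb Q$, let $W^g_{m,s}$ be the part of $V^{g^m}_{ms}$ on
which $\iota_m(\hat g)$ acts by $e(s)$. Equivalently, it is the space of
$\omega_m$-invariants of degree $s$ in $R_m$. It is a (virtual) representation of
$\hC_g$, and $W^g_{1,s}=V^g_s$.

\begin{Prop}\label{product-Prop}
For $f\in K_G^\alpha$ and $\xi\in\hC_g$ we have an identity of power series in
$t$,
\[
  \Lambda_{-t}(f)(\xi;\tau)=\prod_{m\geq1}\prod_s
  \det\bigl(1-t^mq^s\xi\,|\,W^g_{m,s}\bigr).
\]
\end{Prop}
\begin{Pf}{}
Averaging the left side of \eqref{orbit-Eqn} over $b$ projects onto the
$\omega_d$-invariants. Hence
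\[
  T_nf(\xi;\tau)=\sum_{am=n}\frac1a\sum_s\tr(\xi^a\,|\,W^g_{m,s})\,q^{as}.
\]
Multiply by $-t^n$, sum over $n$, and exponentiate.
\end{Pf}

\section{Cyclic groups}\label{cyclic-Sec}
In this section $N\geq1$ is arbitrary, $G=A=\ZZ/N$ is written additively, and
$\alpha=0$. We use the trivial marking, so that an element of $\Ell_A^0$ is a
family of functions $f(u,v;\tau)$ with $u,v\in A$. Put $\zeta=e(1/N)$ and write
\[
  f(u,v;\tau)=\sum_{\kappa\in A}\sum_{r\in\frac1N\ZZ}c(u,\kappa;r)\,\zeta^{\kappa v}q^r.
\]
Equivariance under $\mat0{-1}10$ and its square gives
\begin{equation}\label{S-Eqn}
  f(u,v;-1/\tau)=f(v,-u;\tau),\qquad c(-u,-\kappa;r)=c(u,\kappa;r).
\end{equation}

\subsection{Two residue formulas}
Let $\sigma_1(n)$ be the sum of the divisors of $n$.

\begin{Lem}\label{residue-Lem}
Let $f\in\Ell_A^0$. If $c(0,\kappa;0)=0$ for all $\kappa$, then
\begin{equation}\label{res1-Eqn}
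  \sum_{m,k\geq1}k\,c\bigl(m,-k;-\tfrac{mk}N\bigr)+\frac1{24}\sum_{u\in A}c(u,0;0)
  =\sum_{n\geq1}\sigma_1(n)\sum_{u\in A}c(u,0;-n).
\end{equation}
If $c(u,0;0)=0$ for all $u$, then
\begin{equation}\label{res2-Eqn}
  \sum_{m,k\geq1}m\,c\bigl(m,-k;-\tfrac{mk}N\bigr)+\frac1{24}\sum_{\kappa\in A}c(0,\kappa;0)
  =\sum_{n\geq1}\sigma_1(n)\sum_{\kappa\in A}c(0,\kappa;-n).
\end{equation}
\end{Lem}
\begin{Pf}{}
For $(u,v)\neq(0,0)$ let
$\wp_{u,v}(\tau)=(2\pi i)^{-2}\wp(\frac{u\tau+v}N;\tau)$, where $\wp$ is the
Weierstrass function. For $\gamma=\mat abcd$ we have
$\wp_{u,v}(\gamma\tau)=(c\tau+d)^2\wp_{au+cv,\,bu+dv}(\tau)$. Therefore
\[
  \sum_{(u,v)\neq(0,0)}f(u,v;\tau)\,\wp_{u,v}(\tau)
\]
is a modular form of weight two for $\SL$ whose only pole is at the cusp. By the
residue theorem, its constant term is zero.

The classical expansion
\[
  \frac{\wp(z;\tau)}{(2\pi i)^2}=\frac1{12}-2\sum_{n\geq1}\sigma_1(n)q^n
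  +\sum_{n\in\ZZ}\frac{q^ne(z)}{(1-q^ne(z))^2}
\]
shows that $\wp_{u,v}=Q_{u,v}$ for $u\neq0$, and that
$\wp_{0,v}=Q_{0,v}+\zeta^v/(1-\zeta^v)^2$, where
\[
  Q_{u,v}=\frac1{12}-2\sum_{n\geq1}\sigma_1(n)q^n
  +\sum_{\substack{m,k\geq1\\m\equiv u}}k\,\zeta^{kv}q^{mk/N}
  +\sum_{\substack{m,k\geq1\\m\equiv -u}}k\,\zeta^{-kv}q^{mk/N}.
\]
The congruences are modulo $N$. Note that $Q_{0,0}=\frac1{12}$. Thus our modular
form differs from $\sum f(u,v)Q_{u,v}$, summed over \emph{all} $(u,v)$, by a
linear combination of the $f(0,v)$. These have no constant term by hypothesis.
Taking the constant term and summing over $v$, we get
\begin{multline*}
  0=\frac1{12}\sum_uc(u,0;0)-2\sum_{n\geq1}\sigma_1(n)\sum_uc(u,0;-n)\\
  +\sum_{m,k\geq1}k\,\Bigl(c\bigl(m,-k;-\tfrac{mk}N\bigr)+c\bigl(-m,k;-\tfrac{mk}N\bigr)\Bigr).
\end{multline*}
By \eqref{S-Eqn}, this is \eqref{res1-Eqn}.

Now let
\[
  f^\vee(u,v;\tau)=\frac1N\sum_{u',v'\in A}\zeta^{u'v-uv'}f(u',v';\tau).
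\]
The exponent is invariant under $\SL$, so $f^\vee\in\Ell_A^0$. Its coefficients
are $c^\vee(u,\kappa;r)=c(\kappa,u;r)$. Formula \eqref{res1-Eqn} for $f^\vee$,
together with \eqref{S-Eqn}, is \eqref{res2-Eqn}.
\end{Pf}

\subsection{Consequences of positivity}
For the rest of this section, $f$ is effective and $f(0,0)=J$. So the
$c(u,\kappa;r)$ are non-negative integers, and $c(0,\kappa;0)=0$. We do not
assume that $A$ acts faithfully on $V^0$, and this will matter when we remove the
twist. The next lemma controls the right side of \eqref{res1-Eqn}.

\begin{Lem}\label{vacuum-Lem}
We have $f(0,v)=q^{-1}+O(q)$ for all $v$. If $c(u,0;r)\neq0$ for some $r\leq-1$,
then $f$ is pulled back from an effective class for $A/\langle u\rangle$.
\end{Lem}
\begin{Pf}{}
Since $f(0,0)=J$, we have $f(0,v)=\chi(v)q^{-1}+O(q)$ for a character $\chi$ of
$A$. For real $y>0$, \eqref{S-Eqn} gives $f(0,v;i/y)=f(v,0;iy)\geq0$. Letting
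$y\to0$, we see that $\chi(v)=1$.

Suppose that $c(u,0;r)\neq0$ with $r\leq-1$, so that $f(u,0;iy)\geq e^{2\pi y}$.
For $v\in A$ put
\begin{equation}\label{D-Eqn}
  D_v(y)=\operatorname{Re}\bigl(f(v,0;i/y)-f(v,u;i/y)\bigr)
  =\sum_s\bigl(\dim V^v_s-\operatorname{Re}\tr(u\,|\,V^v_s)\bigr)e^{-2\pi s/y}.
\end{equation}
All terms of this sum are non-negative, and each tends to its coefficient as
$y\to\infty$. Hence, if $D_v(y)\to0$ as $y\to\infty$, then $u$ acts trivially on
$V^v$ and $D_v=0$. On the other hand, \eqref{S-Eqn} gives
\[
  D_v(y)=\operatorname{Re}\bigl(f(0,-v;iy)-f(u,-v;iy)\bigr).
\]

First take $v=0$. Then $0\leq D_0(y)\leq J(iy)-e^{2\pi y}$, which tends to zero.
So $D_0=0$, which means that $f(u,0)=J$. Consequently $r=-1$, the space
$V^u_{-1}$ is the trivial one-dimensional representation, and $V^u$ has no other
part of degree less than $1$. Thus $f(u,-v)=q^{-1}+O(q)$ for every $v$. It
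follows that $D_v(y)\to0$ for every $v$, so $u$ acts trivially on all sectors.
This says that $f$ is invariant under translation by $u$ in its second argument.
By \eqref{S-Eqn}, the same holds for the first argument.
\end{Pf}

Let $w(m,s)$ be the dimension of the space $W_{m,s}$ attached to the generator
$1\in A$. It vanishes unless $s\in\frac1N\ZZ$, and $w(m,k/N)=c(m,k;mk/N)$.

\begin{Prop}\label{dichotomy-Prop}
One of the following holds.
\begin{enumerate}
\item[(i)] We have $w(m,s)=0$ whenever $s<0$.
\item[(ii)] There is an integer $M\geq1$ such that $w(1,-1/M)=1$, and all other
$(m,s)$ with $w(m,s)\neq0$ have $Ms\in\{1,2,3,\dots\}$.
\end{enumerate}
\end{Prop}
\begin{Pf}{}
Descending $f$ to a quotient of $A$ does not change the numbers $w(m,s)$. So by
induction on $N$ and Lemma \ref{vacuum-Lem}, we may assume that $c(u,0;r)=0$
whenever $u\neq0$ and $r\leq-1$. The right side of \eqref{res1-Eqn} is then
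$c(0,0;-1)=1$, and the formula reads
\[
  \sum_{m,k\geq1}k\,w(m,-k/N)+\frac1{24}\sum_{m=1}^Nw(m,0)=1.
\]
Suppose that (i) fails. The $w(m,s)$ are non-negative integers, so the first sum
has exactly one non-zero term, say $w(m_0,-1/N)=1$, and the second sum vanishes.
Thus $c(u,0;0)=0$ for all $u$, which gives $w(m,0)=0$ for all $m$ and allows us
to apply \eqref{res2-Eqn}. Its left side is $m_0$. Its right side is $1$, because
$f(0,0)=J$. So (ii) holds with $M=N$.
\end{Pf}

\section{Replicability and the genus zero property}
We return to arbitrary $G$ and $\alpha$ and prove Theorem \ref{B-Thm}.
Throughout, $f\in\Ell_G^\alpha$ is effective and $N=|G|^2$.

\subsection{Removing the twist}
\begin{Lem}\label{untwist-Lem}
If $f(1,1)=J$, then for every $g\in G$ the numbers $w(m,s)=\dim W^g_{m,s}$
satisfy (i) or (ii) of Proposition \ref{dichotomy-Prop}.
\end{Lem}
\begin{Pf}{}
Let $A=\ZZ/N$. By Lemma \ref{level-Lem}, we can choose a trivialization $B$ of
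$\alpha$ along $A\to G$, $1\mapsto g$. For $u,v\in A$, let $\xi_{u,v}$ be the
pull-back of $B$ along $\ZZ^2\to A$, $(i,j)\mapsto iu+jv$. Put
$f_A(u,v;\tau)=f(\xi_{u,v};\tau)$. Then $f_A\in\Ell_A^0$ and $f_A(0,0)=J$.

Apply Lemma \ref{group-Lem} to the pull-back of $B$ along $\ZZ\times A\to A$,
$(i,v)\mapsto iu+v$. It shows that $v\mapsto\xi_{u,v}$ is a homomorphism
$A\to\hC_{g^u}$. So $f_A$ is effective. Finally $\xi_{m,1}=\iota_m(\hat g)$,
since both are pulled back from the unique trivialization on $\ZZ$ along
$(i,j)\mapsto mi+j$. Hence $f$ and $f_A$ have the same numbers $w(m,s)$.
\end{Pf}

We call $g$ \emph{Fricke} in case (ii). Since $W^g_{1,s}=V^g_s$, this happens
exactly when $f(g,1;\tau)$ has a pole at $i\infty$. If $g$ is not Fricke, then no
$f(\xi;\tau)$ with $\xi\in\hC_g$ has a pole there.

\subsection{Replicability}
\begin{Prop}\label{replicability-Prop}
If $f(1,1)=J$, then $f$ is replicable, and part (1) of Theorem \ref{B-Thm} holds.
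\end{Prop}
\begin{Pf}{}
Let $\xi\in\hC_g$. If $g$ is not Fricke, then the product in Proposition
\ref{product-Prop} contains no negative power of $q$. If $g$ is Fricke, put
$p=q^{1/M}$, and let $c\in U(1)$ be the scalar by which $\xi$ acts on the line
$W^g_{1,-1/M}$. Then
\begin{equation}\label{factor-Eqn}
  \Lambda_{-t}(f)(\xi;\tau)=(1-ctp^{-1})\,R(t,p),\qquad R\in1+tp\,\CC[[t,p]].
\end{equation}
The only term with a negative power of $p$ is $-ctp^{-1}$.

So for $n\geq2$, the section $\lambda_n(f)$ is bounded at $i\infty$ for every
$\xi$. Then each $\lambda_n(f)(\xi;-)$ is holomorphic on the compact curve
$X(N)$, hence constant. By Lemma \ref{replicable-Lem}, $f$ is replicable.

For Fricke $g$, combining \eqref{denominator-Eqn} and \eqref{factor-Eqn} gives
\[
  (p-ct)\,R(t,p)=pt\,\bigl(F_\xi(t)-f(\xi;\tau)\bigr)\qquad\text{in }\CC[[t,p]].
\]
Substituting $t=c^{-1}p$ yields $f(\xi;\tau)=F_\xi(c^{-1}q^{1/M})$.

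For $g=1$ we have $M=1$. Mark each pair $(1,h)$ by the trivialization pulled back
from the second factor of $\ZZ^2$. Then $c=1$ by Lemma \ref{vacuum-Lem}, and the
pull-backs in \eqref{Hecke-Eqn} preserve these markings. So
\eqref{replicable-Eqn} is the classical relation.
\end{Pf}

\begin{Prop}\label{converse-Prop}
If $f$ is replicable and not constant, then $f(1,1)=J$.
\end{Prop}
\begin{Pf}{}
Write $f(1,1)=\sum a(n)q^n$. Suppose that it has no pole, so that it is constant.
Then $V^1$ is concentrated in degree zero, and $f$ is constant on $\hC_1$. By
modularity, every $f(g,1)$ is constant. So every $V^g$ is concentrated in degree
zero, and $f$ is constant, contrary to assumption.

Thus $D=\sum_{k\geq1}\sigma_1(k)a(-k)$ is positive. At the unit of $\hC_1$, the
product of Proposition \ref{product-Prop} is
$\prod_{m\geq1}\prod_{n\in\ZZ}(1-t^mq^n)^{a(mn)}$. Since all $a(n)\geq0$, the
lowest power of $q$ that occurs is $q^{-D}$, and its coefficient is
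\[
  \pm\,t^D\prod_{m\geq1}(1-t^m)^{a(0)}.
\]
By \eqref{denominator-Eqn}, this must be a scalar multiple of $t$. Hence $D=1$
and $a(0)=0$, that is, $f(1,1)=q^{-1}+O(q)=J$.
\end{Pf}

\subsection{Genus zero}
The next proposition completes the proof of Theorem \ref{B-Thm}.

\begin{Prop}
Suppose that $f(1,1)=J$ and that $\phi=f(\xi;-)$ is not constant. Then the group
$\Gamma=\{\eta\in\PSL\mid\phi\circ\eta=\phi\}$ contains the image of $\Gamma(N)$
with finite index, and $\phi$ induces an isomorphism from the compactification
$X_\Gamma$ of $\Gamma\backslash\HH$ to $\mathbb P^1$.
\end{Prop}
\begin{Pf}{}
The group $\Gamma$ is closed. It is discrete, since otherwise $\phi$ would be
constant along a curve. It contains the image of $\Gamma(N)$, which has finite
covolume. So the index is finite, and $\phi$ is a meromorphic function on
$X_\Gamma$ with poles only at cusps. We show that it has a single, simple pole.

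Suppose that $\phi$ has a pole at $\gamma(\infty)$, with $\gamma\in\SL$. Since
$\phi(\gamma\tau)=f(\gamma^*\xi;\tau)$, the first entry of $\gamma^*\xi$ is
Fricke. By Proposition \ref{replicability-Prop} and Lemma \ref{replicable-Lem},
there are an integer $M\geq1$ and a real number $\theta$ with
$\phi(\gamma\tau)=F_\xi(e(\tau/M-\theta))$. Define $\delta\in\PSL$ by
$\delta(\tau)=\gamma(M(\tau+\theta))$. Then
\[
  \delta(\infty)=\gamma(\infty)\qquad\text{and}\qquad
  \phi(\delta\tau)=F_\xi(e(\tau)).
\]
The right side of the second equation does not depend on the pole. So if
$\delta'$ is obtained in this way from another pole, then $\delta'\delta^{-1}$
lies in $\Gamma$ and maps the first pole to the second. Hence $\phi$ has only one
pole on $X_\Gamma$.

The group $\delta^{-1}\Gamma\delta$ is the invariance group of
$F_\xi(e(\tau))=q^{-1}+O(q)$. It is discrete and contains $\tau\mapsto\tau+1$, so
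its stabilizer of $\infty$ consists of translations. The leading term shows that
these are exactly the integer translations. Therefore $q$ is a local coordinate
at this cusp, and the pole is simple.
\end{Pf}

\section{Examples and questions}\label{examples-Sec}
In both examples $\alpha=0$ and $G$ is written additively. We use the eighth
powers of Weber's functions,
\[
  w_0=q^{-\frac16}\prod_{n\geq1}(1+q^{n-\frac12})^8,\quad
  w_1=q^{-\frac16}\prod_{n\geq1}(1-q^{n-\frac12})^8,\quad
  w_2=16q^{\frac13}\prod_{n\geq1}(1+q^n)^8,
\]
and put $X=w_0^3$, $Y=w_1^3$, $Z=w_2^3$. The following facts are classical. We
have $w_0=w_1+w_2$ and $w_0w_1w_2=16$, whence $X-Y=Z+48$. The function $Z$ is a
Hauptmodul for $\Gamma_0(2)$, with $j=(Z+16)^3/Z$, and
$Z(-1/\tau)=Y(\tau)=2^{12}/Z(\tau/2)$. The map $\tau\mapsto\tau+1$ sends
$(X,Y,Z)$ to $(-Y,-X,Z)$.

Let $\mN$ be the set of $q$-series with non-negative integer coefficients. Then
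$Z\in2^{12}\mN$ and $X+Y\in2\mN$. The McKay--Thompson series of the Monster's
class $2A$ is $H=Z+24+2^{12}/Z$. It satisfies
\[
  J-H=Z(Z+47),\qquad H(-1/\tau)=H(\tau/2)=Y+24+XZ=H_++H_-,
\]
where the parts with integral and half-integral exponents are
\[
  H_+=\tfrac12Z(Z+47),\qquad H_-=\tfrac12(X+Y)(Z+1).
\]
In particular, $H\in\mN$.

\subsection{The constant terms matter}
\begin{Exa}
Let $G=\ZZ/2$ and $H'=H+Z$. Define $f\in\Ell^0_G$ by $f(0,0)=J$, $f(0,1)=H'$,
$f(1,0)=H(\tau/2)+Y$ and $f(1,1;\tau)=f(1,0;\tau+1)$. The multiplicities of the
two characters of $G$ are
\[
  H'+\tfrac12Z(Z+46)\quad\text{and}\quad\tfrac12Z(Z+46)
\]
in the untwisted sector, and
\[
  \tfrac12Z(Z+46)-24\quad\text{and}\quad\tfrac12(X+Y)(Z+2)
\]
in the twisted one. The only negative coefficient is the constant $-24$. So $f$
satisfies (a), (b) and (c) of Conjecture \ref{Norton-Conj} as they are written.

However, $f$ is not replicable. Indeed $f(1,0)=2q^{-1/2}+\cdots$, whereas
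$2T_2f(1,0)$ begins with $2q^{-1}$ and not with $4q^{-1}$. Nor is
$H'=2Z+24+2^{12}/Z$ a Hauptmodul. It has degree two on $X_0(2)$. If it were a
Hauptmodul, the involution $Z\mapsto2^{11}/Z$ would come from an element of
$\PSL$ normalizing $\Gamma_0(2)$. It would then fix the unique elliptic point
$Z=-64$, which it does not.

The class $f+24$ is effective, and its untwisted dimension is $J+24$. So the genus
zero conclusion also fails if the hypothesis $f(1,1)=J$ of Theorem \ref{B-Thm} is
weakened to allow a constant term.
\end{Exa}

\subsection{A class that does not come from the Monster}
One might expect every class in Theorem \ref{B-Thm} to be pulled back from the
Monster. This is false. A cyclic candidate is suggested numerically in
\cite{CKU}; the following example can be checked by hand.

\begin{Exa}
Let $G$ be the additive group of $\mathbb F_8$. For $g\neq0$ put
$\varepsilon(g,h)=(-1)^{\operatorname{Tr}(h/g)}$; these are the signs in the
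multiplication table of the octonions. Then $\varepsilon(g,-)$ is a character
with $\varepsilon(g,g)=-1$. If $g$ and $h$ are distinct and non-zero, then
$\varepsilon(h,g)=-\varepsilon(g,h)$. This is because $h/g$ and $g/h$ have the
minimal polynomials $x^3+x+1$ and $x^3+x^2+1$ in some order. Let
\[
  E=\frac{E_6}{\eta^{12}}=\sqrt{j-1728}=\frac{(w_0+w_1)(8-Z)}{w_2}
  =q^{-1/2}-492q^{1/2}-\cdots,
\]
which changes sign under $\tau\mapsto\tau+1$ and under $\tau\mapsto-1/\tau$. For
$g$ and $h$ distinct and non-zero, set
\begin{gather*}
  f(0,0)=J,\qquad f(0,g)=H,\qquad f(g,0)=H_++H_-,\\
  f(g,g)=H_+-H_-,\qquad f(g,h)=\varepsilon(g,h)E.
\end{gather*}
The two properties of $\varepsilon$ show that $f\in\Ell_G^0$.

We check that $f$ is effective. In the untwisted sector, the multiplicities are
$\frac18(J-H)$ and $H+\frac18(J-H)$, which lie in $\mN$. In the sector $g\neq0$,
the part with integral exponents is $\frac14H_+\in\mN$ times the regular
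character of $G/\langle g\rangle$. The other part is $\varepsilon(g,-)$ times the
function on $G/\langle g\rangle$ that equals $H_-$ at zero and $E$ elsewhere. So
its multiplicities are $\frac14(H_--E)$ and $\frac14(H_-+3E)$. Put
$U=(w_0+w_1)w_2^2\in2^9\mN$. From $X+Y=(w_0+w_1)(Z+16)/w_2$ we get
\[
  H_--E=\tfrac12U(Z+19),\qquad H_-+3E=2(X+Y)+\tfrac12U(Z+7),
\]
and both lie in $4\mN$.

Thus Theorem \ref{B-Thm} applies to $f$. All seven involutions of $G$ have the
series $H$, which in the Monster belongs only to the class $2A$. But the Monster
has no elementary abelian subgroup of order $8$ whose involutions all lie in $2A$
\cite{ATLAS}. So $f$ is not pulled back along any homomorphism to the Monster.
\end{Exa}

\subsection{Questions}
Theorem \ref{B-Thm} uses that the roots of unity in Norton's condition (a) are
governed by a $3$-cocycle, as they are in \cite{Gan}. This is what allows us to
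define the Hecke operators. We do not know whether it is needed for the genus
zero property alone.

\begin{Que}
Do (a), (c), condition (b) for all $r$, and $f(1,1)=J$ imply (d) when nothing is
assumed about the roots of unity?
\end{Que}

\begin{Que}
Which finite groups carry an effective class with $f(1,1)=J$ whose untwisted
sector is a faithful representation? Does their order always divide the order of
the Monster?
\end{Que}

\end{document}
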